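\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\S{\Sigma}
\def\g{\gamma}

\begin{document}

\title[Winding numbers and subdirect products]{Winding numbers and subdirect
products\\ of free and surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bridson and Miller proved that if a finitely presented subdirect product of
free and surface groups meets every factor non-trivially, then it virtually
contains a term of the lower central series of the ambient product. We give a
short, self-contained proof. We map the Cayley complex of the subgroup to the
plane and observe that a certain rectangle winds once around the origin. It
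follows at once that the projection to each pair of factors has finite index.
The argument uses no subgroup separability, no splittings, and no theorem about
finitely generated normal subgroups.
\end{abstract}

\subjclass{20F05, 20E07, 20F65}
\keywords{subdirect product, free groups, surface groups, winding number}

\maketitle

A subgroup of a direct product is called \emph{subdirect} if all of its
coordinate projections are onto. Among subdirect products of free groups,
finite presentability is a very restrictive condition. For two factors this
was discovered by Baumslag and Roseblade \cite{BR}, whose theorem was later
reproved by Bridson and Wise \cite{BW}, Short \cite{Sh} and Miller \cite{Mi}.
For any number of factors there is the following theorem of Bridson and Miller
\cite[Theorems D and 4.7]{BM}, and our purpose is to give a simpler proof of it.

We write $\g_m(K)$ for the $m$-th term of the lower central series, with
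$\g_1(K)=K$. As in \cite[Theorem 4.6]{BM}, a \emph{surface group} is the
fundamental group of a compact surface other than the torus and the Klein
bottle. These two surfaces must be excluded when $n=2$; in
Section~\ref{ss:flat} we show that they can be allowed when $n\ge3$.

\begin{letterthm}[Bridson--Miller]\label{A}
Let $n\ge2$, let $D=\S_1\times\dots\times\S_n$ be a product of free groups and
surface groups, and let $G\le D$ be a finitely presented subdirect product.
Assume that $L_i=G\cap\S_i$ is non-trivial for every $i$. Then:
\begin{enumerate}
\item there are normal subgroups $K_i\le\S_i$ of finite index with
$$\g_{n-1}(K_i)\subseteq L_i\subseteq K_i;$$
\item the groups $\S_i/L_i$ and $D/(L_1\times\dots\times L_n)$ are virtually
nilpotent of class at most $n-2$;
\item the groups $\S_i/L_i$ and $G/L_i$ are finitely presented, as is the
image of $G$ in the product of any set of factors.
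\end{enumerate}
\end{letterthm}

A few lines of calculation with commutators, which we take from \cite{BM},
reduce Theorem~\ref{A} to a statement about two factors at a time. This
statement is also known (see \cite{BM} and \cite[Theorem 4.2]{BHMS}), and it
carries all of the difficulty.

\begin{letterthm}\label{B}
Let $\S_1,\S_2$ be free groups or surface groups and let $A$ be any group.
If a finitely presented subgroup $G\le\S_1\times\S_2\times A$ projects onto
each $\S_i$ and meets each $\S_i$ non-trivially, then its image in
$\S_1\times\S_2$ has finite index.
\end{letterthm}

The proof in \cite{BM}, which builds on \cite{Mi}, has three stages. First, a
theorem of M.~Hall \cite{Ha}, or one of Scott \cite{Sc} together with a
covering argument, provides a subgroup of finite index in $\S_1$ that is an
HNN extension with stable letter in $L_1$. Second, this splitting is pulled
back, and finite presentability forces the associated subgroup to be finitely
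generated. Third, one appeals to the theorem that non-trivial finitely
generated normal subgroups of free and surface groups have finite index. The
extension to limit groups by Bridson, Howie, Miller and Short \cite{BHMS}
follows a similar plan, with a Mayer--Vietoris sequence at the second stage.
The recent papers \cite{CS,Ku} concern the converse problem of deducing
finiteness properties from projections of finite index.

Our proof has none of these three stages. We put a signed distance function on
each of $\S_1$ and $\S_2$ (Section~\ref{s:height}) and use the two functions
to map the Cayley complex of $G$ to $\R^2$. Because $L_1$ and $L_2$ commute,
the complex contains a rectangle whose image surrounds the origin. The complex
is simply connected, so some vertex lands near the origin, and this bounds the
index (Section~\ref{s:wind}). The only fact needed about a closed surface of
negative Euler characteristic is that it carries a hyperbolic metric.
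Theorem~\ref{A} is deduced in Section~\ref{s:nilp}.

The idea of testing finite presentability on a commutator loop that encircles
a point far from the group is not new. Bux and Wortman \cite{BuW} use it, in a
product of two trees, to prove that ${\rm SL}_2(\Z[t,t^{-1}])$ is not finitely
presented. Their argument and Short's proof of the two-factor theorem by van
Kampen diagrams \cite{Sh} are the closest precedents that we know. The
topological step is the familiar one behind the Poincar\'e--Miranda theorem in
the plane. What we add is the choice of a map to the plane that makes this step
yield Theorem~\ref{B} directly, for free and surface groups together.

\section{\bf Height functions}\label{s:height}

Let $L$ be a normal subgroup of a group $\S$. We call $f:\S\to\R$ a
\emph{height function} for $(\S,L)$ if it has the following properties.
\begin{enumerate}
\item[(H1)] For each $s\in\S$, the function $x\mapsto f(xs)-f(x)$ is bounded.
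\item[(H2)] There are $x_+,x_-\in\S$ and $c_+,c_-\in L$ such that
$f(x_+c_+^k)\to+\infty$ and $f(x_-c_-^k)\to-\infty$ as $k\to+\infty$.
\item[(H3)] For each $C>0$, the set $\{x\in\S : |f(x)|\le C\}$ is covered by
finitely many cosets of $L$.
\end{enumerate}

\begin{lemma}\label{l:height}
Let $\S$ be a free group of finite rank or the fundamental group of a closed
hyperbolic surface. If $L\le\S$ is normal and non-trivial, then $(\S,L)$ has a
height function.
\end{lemma}

\begin{proof}
\emph{Free groups.} Fix a basis. Being normal, $L$ contains a cyclically
reduced word $c\ne1$. Let $f(x)=|x|$ if the reduced word $x$ has the same first
letter as $c$, and let $f(x)=-|x|$ otherwise. Right multiplication by a basis
element changes $f$ by $\pm1$, which gives (H1). The words $c$ and $c^{-1}$
have different first letters, so $f(c^k)=k|c|$ for all $k\in\Z$, which gives
(H2). The sets in (H3) are finite.

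\smallskip
\emph{Closed surfaces.} The group $\S$ acts freely, properly and cocompactly
by isometries on the hyperbolic plane, and each non-trivial element is a
translation or a glide reflection along a geodesic. By squaring we find a
translation $c\ne1$ in $L$. Use the upper half-plane model, with the axis
$\ell$ of $c$ as the imaginary axis. The signed distance $\delta(z)$ from $z$ to
$\ell$ satisfies $\sinh\delta(z)={\rm Re}\,z/{\rm Im}\,z$. Fix $o\in\ell$ and
put
$$f(x)=\delta(xo).$$

Property (H1) holds because $|f(xs)-f(x)|\le d(xso,xo)=d(so,o)$.

By cocompactness there is $x_+\in\S$ with ${\rm Re}(x_+o)>0$. The geodesic
$x_+\ell$ is a vertical line or a semicircle through $x_+o$, so it has an
endpoint $\xi$ on the positive real axis. For one of the two choices
$c_+=c^{\pm1}$, the points $x_+c_+^ko$ converge to $\xi$, and then
$f(x_+c_+^k)\to+\infty$. The same argument in the region ${\rm Re}\,z<0$
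provides $x_-$ and $c_-$. This proves (H2).

Finally, if $|f(x)|\le C$ then $d(c^jxo,o)\le C+d(co,o)$ for some $j\in\Z$.
By properness $c^jx$ lies in a finite set that depends only on $C$. Since
$c\in L$, this proves (H3).
\end{proof}

\section{\bf Projections to pairs of factors}\label{s:wind}

In the next proposition the three factors are arbitrary groups. We write $p_i$
for the projection of $G$ to $\S_i$. Note that when $p_i$ is onto,
$L_i=G\cap\S_i$ is normal in $\S_i$.

\begin{prop}\label{p:wind}
Let $G\le\S_1\times\S_2\times A$ be finitely presented, with $p_1$ and $p_2$
onto. If $(\S_i,L_i)$ has a height function $f_i$ for $i=1,2$, then the image
$P$ of $G$ in $\S_1\times\S_2$ has finite index.
\end{prop}

\begin{proof}
Let $X$ be the Cayley $2$-complex of a finite presentation of $G$, with
generating set $S$ and relators of length at most $r$, where $r\ge1$. It is
simply connected and has vertex set $G$. By (H1) there is $\lambda>0$ such that
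$|f_i(xp_i(s))-f_i(x)|\le\lambda$ for all $x\in\S_i$, $s\in S$ and $i=1,2$.

Given $(u_1,u_2)\in\S_1\times\S_2$, define
$$\Phi=(h_1,h_2):G\to\R^2,\qquad h_i(g)=f_i(u_i\,p_i(g)),$$
and extend $\Phi$ linearly over the edges of $X$. In the sup norm, the image
of each edge has length at most $\lambda$. We claim that
\begin{equation}\label{e:claim}
\Vert\Phi(g)\Vert\le\lambda r\quad\text{for some } g\in G.
\end{equation}
The proposition follows from this claim. Indeed, by (H3) there are finite sets
$E_i\subset\S_i$, independent of $(u_1,u_2)$, for which \eqref{e:claim} implies
$u_ip_i(g)\in E_iL_i$. As $L_1\times L_2\le P$, we get
$(u_1,u_2)\in(E_1\times E_2)P$. Thus finitely many cosets of $P$ cover
$\S_1\times\S_2$.

Suppose that \eqref{e:claim} fails. An edge, or the boundary of a $2$-cell,
that contains the vertex $g$ is mapped into the ball of radius $\lambda r$
about $\Phi(g)$. This ball is convex and misses the origin. Hence $\Phi$
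extends to a continuous map $X\to\R^2\setminus\{0\}$. We shall contradict the
simple connectivity of $X$ by finding a loop whose image winds once around the
origin.

Take $x_\pm$ and $c_\pm$ as in (H2) for $f_1$. Put $y_\pm=u_1^{-1}x_\pm$ and
$a_\pm=y_\pm c_\pm y_\pm^{-1}\in L_1$. By (H1) and (H2),
$$h_1(a_\pm^k)=f_1(x_\pm c_\pm^k\,y_\pm^{-1})\to\pm\infty .$$
In the same way we obtain $b_\pm\in L_2$ with $h_2(b_\pm^k)\to\pm\infty$.
Represent $a_+,a_-,b_+,b_-$ by words in $S^{\pm1}$, of length at most $m$ say,
and then fix $k>0$ so large that
$$\pm h_1(a_\pm^k)>\lambda m,\qquad \pm h_2(b_\pm^k)>\lambda m .$$
The word $a_-^{-k}a_+^k$ labels an edge path $\alpha$ from $a_-^k$ to $a_+^k$
that stays within $m$ edges of $L_1$. Likewise $b_-^{-k}b_+^k$ labels a path
$\beta$ from $b_-^k$ to $b_+^k$ that stays within $m$ edges of $L_2$. Since
$L_1$ commutes with $L_2$, the translates
\begin{equation}\label{e:loop}
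b_-^k\alpha,\qquad a_+^k\beta,\qquad b_+^k\bar\alpha,\qquad a_-^k\bar\beta
\end{equation}
fit together, in this order, to form a loop with corners $a_-^kb_-^k$,
$a_+^kb_-^k$, $a_+^kb_+^k$, $a_-^kb_+^k$. (A bar denotes the reversed path.)

Now $h_1$ is constant on the coset $a_+^kL_2$, where its value exceeds
$\lambda m$, and the side $a_+^k\beta$ stays within $m$ edges of that coset.
So $h_1>0$ along this side. For the same reason $h_1<0$ along $a_-^k\beta$,
while $h_2>0$ along $b_+^k\alpha$ and $h_2<0$ along $b_-^k\alpha$. Thus $\Phi$
maps the four paths \eqref{e:loop} into the open lower, right, upper and left
half-planes respectively. The image of the loop therefore has winding number
$1$ about the origin, which is the required contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If one $\S_i$ is finite, the result holds because $G$ maps onto the other.
Otherwise each $\S_i$, being a quotient of $G$, is either free of finite rank
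or the fundamental group of a closed hyperbolic surface. Apply
Lemma~\ref{l:height} and Proposition~\ref{p:wind}.
\end{proof}

\section{\bf Virtually nilpotent quotients}\label{s:nilp}

\subsection{Proof of Theorem \ref{A}}\label{ss:proof}
The argument from here on follows \cite{BM}. Let $N_j$ be the kernel of the
projection $p_j:G\to\S_j$. For $i\ne j$, the group $p_i(N_j)$ is the
intersection of $\S_i$ with the image of $G$ in $\S_i\times\S_j$, so it has
finite index in $\S_i$ by Theorem~\ref{B}. It contains $L_i$, and it is normal
because $p_i$ is onto. Hence
$$K_i=\bigcap_{j\ne i}p_i(N_j)$$
is a normal subgroup of finite index in $\S_i$ that contains $L_i$.

By symmetry it suffices to prove (1) for $i=1$. Given $x_2,\dots,x_n\in K_1$,
choose $g_j\in N_j$ with $p_1(g_j)=x_j$. The left-normed commutator
$[g_2,\dots,g_n]$ lies in each of the normal subgroups $N_2,\dots,N_n$, so it
lies in $L_1$ and equals its first coordinate $[x_2,\dots,x_n]$. Such
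commutators generate $\g_{n-1}(K_1)$. This proves (1), and (2) is immediate
from (1).

For (3), recall that finitely generated virtually nilpotent groups are
finitely presented and that all their subgroups are finitely generated. So
$\S_i/L_i$ is finitely presented, and $L_i$ is the normal closure of a finite
set in $\S_i$, hence also in $G$. Let $N$ be the kernel of the map from $G$
that deletes the coordinates in a set $I$. Then $N/\prod_{i\in I}L_i$ embeds in
$\prod_{i\in I}\S_i/L_i$ and so is finitely generated. Thus $N$ is the normal
closure in $G$ of a finite set, and $G/N$ is finitely presented. The case
$I=\{i\}$ gives $G/L_i$. \qed

\subsection{The torus and the Klein bottle}\label{ss:flat}
The fundamental group of either surface maps onto $\Z$ with infinite cyclic
kernel. The fibre product of two copies of this map is polycyclic, hence
finitely presented, yet it meets each factor in a non-trivial subgroup of
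infinite index. So Theorem~\ref{A}(1) would be false for $n=2$ if these
surfaces were allowed. No such problem arises with more factors.

\begin{prop}
If $n\ge3$, then Theorem~\ref{A} remains true when torus and Klein bottle
groups are allowed among the factors.
\end{prop}

\begin{proof}
Only (1) needs a new proof. Let $J$ be the set of indices of such factors. For
$j\in J$ choose an abelian normal subgroup $A_j\le\S_j$ of finite index; then
$K_j=A_jL_j$ is as required, since $n-1\ge2$.

Let $G_0=\bigcap_{j\in J}p_j^{-1}(A_j)$, a normal subgroup of finite index in
$G$. Put $M_j=G_0$ for $j\in J$, and $M_j=N_j\cap G_0$ for $j\notin J$. For
$i\notin J$, the normal subgroup $K=\bigcap_{j\ne i}p_i(M_j)$ has finite index
in $\S_i$ by Theorem~\ref{B}. Repeat the commutator calculation of
Section~\ref{ss:proof} with $M_j$ in place of $N_j$. The commutator now lies in
$[G_0,G_0]$, so its coordinates in $J$ are trivial, and its remaining
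coordinates other than the $i$-th are trivial as before. Hence
$\g_{n-1}(K)\subseteq L_i$, and we may take $K_i=KL_i$.
\end{proof}

\begin{remark}
Winding number is a homological invariant, so in Proposition~\ref{p:wind} it is
enough that $H_1(X,\Z)=0$. If $G$ is of type ${\rm FP}_2$, such a complex $X$
can be made by attaching finitely many orbits of $2$-cells to a locally finite
Cayley graph. The same proof therefore gives Theorem~\ref{B} and parts (1) and
(2) of Theorem~\ref{A} under this weaker hypothesis; compare
\cite[Theorem 4.2]{BHMS}.
\end{remark}

\end{document}
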